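\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\uo}{\mathsf{uo}}
\newcommand{\uc}{\mathsf{uc}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\Otild}{\tilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arc}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\para}[1]{\paragraph*{#1}}

\title{The Complexity of Dynamic Interval Scheduling is Polylogarithmic}
\author{Claude}
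\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interval scheduling asks for the largest number of given intervals that can be assigned to $m$ machines so that no machine receives two intersecting intervals. We study the cost of maintaining this number exactly while intervals are inserted and deleted. The best previous update times, due to Gawrychowski and Pokorski, are $\Otild(n^{1/3})$ for one machine and $\Otild(n^{1-1/m})$ for any fixed $m\ge 2$.

We give a deterministic data structure with $O(m^3\log^5 n)$ amortized update time. The problem thus has polylogarithmic update time for every fixed number of machines, and even for polylogarithmically many. The analysis uses a charging argument for non-dominated points on the time axis of an update sequence, resembling one that Boneh, Golan and Kraus apply to the positions of a string for dynamic LZ77.
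\end{abstract}

\section{Introduction}

Interval scheduling is the standard first example of a problem solved by a greedy algorithm. The input is a set $S$ of $n$ intervals, each representing a job with fixed starting and finishing times. The goal is to compute $\OPT_m(S)$, the largest number of jobs that $m$ machines can run when the jobs on each machine must be pairwise disjoint. For $m=1$ this is the maximum independent set problem on an interval graph, and in general it asks for a largest $m$-colorable induced subgraph. The static problem takes $O(n\log n)$ time for every $m$~\cite{CL95,FN95}.

In the dynamic problem, intervals are inserted and deleted, and the optimal value must be available after each update. (One asks for the value because a single update may change $\Omega(n)$ jobs of the optimal schedule.) Polylogarithmic update time has been achieved under several relaxations. Gavruskin, Khoussainov, Kokho and Liu~\cite{GKKL13} obtain it for one machine when no interval contains another. It is known for one machine when there are only insertions or only deletions~\cite{GP22}. It is also known when a $(1+\varepsilon)$-approximation suffices~\cite{KNS03,HNW20,CMR20}. For the exact problem on one machine, Katz, Nielsen and Segal~\cite{KNS03} achieve update time $O(\OPT_1(S)\log n)$.

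The first sublinear bounds for the unrestricted exact problem are due to Gawrychowski and Pokorski~\cite{GP22}. Their amortized update time is $\Otild(n^{1/3})$ for $m=1$ and $\Otild(n^{1-1/m})$ for each constant $m\ge2$.\footnote{The notation $\Otild$ hides factors polylogarithmic in $n$.} They also prove a conditional $n^{1-o(1)}$ lower bound for the \emph{weighted} problem. To our knowledge their upper bounds have not been improved, and it has remained open whether the unweighted problem needs polynomial update time, even on one machine. We show that it does not, for any fixed number of machines.

\subsection{Our Contribution}

We consider the following problem, where $m\ge1$ is given at initialization.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Problem 1: Fully Dynamic Interval Scheduling}\medskip\\
\textbf{Updates:} insert an interval into, or delete an interval from, an initially empty set $S$.\medskip\\
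\textbf{Query:} given $\mu\in\{1,\dots,m\}$, return $\OPT_\mu(S)$.}}
\end{center}

\begin{theorem}\label{thm:main}
Problem 1 has a deterministic solution with $O(m^3\log^5 n)$ amortized update time and $O(1)$ query time, where $n$ is the current size of $S$.
\end{theorem}

The algorithm runs on a word RAM and accesses the endpoints only through comparisons. The hidden constants do not depend on $m$, so the update time is sublinear for all $m\le n^{1/3-\varepsilon}$. The minimum number of points that pierce a set of intervals equals $\OPT_1$, so this number can also be maintained exactly in $O(\log^5 n)$ amortized time.

A second consequence concerns optimal offline paging~\cite{Bel66}, where the cache size plays the role of the number of machines.

\begin{corollary}\label{cor:paging}
Consider a sequence of $n$ page requests that undergoes insertions, deletions and substitutions at arbitrary positions. The minimum number of page faults with an initially empty cache of size $k\ge2$ can be maintained in $O(k^3\log^5 n)$ amortized time per edit.
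\end{corollary}

\subsection{Technical Overview}

On one machine, the greedy algorithm follows a monotone successor function, much as the LZ77 parser does. The difficulty is that one update may change this function in many places. A short interval makes all the intervals that contain it useless, and deleting it brings them all back. This can be repeated indefinitely. On several machines there is a further difficulty: the greedy algorithm may enter a part of the instance in polynomially many states, with an exponent that grows with $m$.

\para{Profiles.}
We remove the second difficulty by passing to the dual problem of piercing intervals by points. We summarize any set $S$ by at most $|S|$ \emph{arcs}, which are intervals wound around a circle. We call this summary the \emph{profile} of $S$. The profile of a set is a min-plus product of the profiles of its two halves. For $m$ machines only the \emph{exposed} arcs matter, namely those contained in fewer than $m$ other arcs. When $m=1$ these form the Pareto frontier of the profile.

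An update may change many arcs of a profile, and may hide or expose many others. However, the arcs that it creates or destroys always lie on two chains of the containment order (Lemma~\ref{lem:chains}).

\para{Bounding the number of exposed arcs.}
The central step in the dynamic LZ77 algorithm of Boneh, Golan and Kraus~\cite[Section~4]{BGK25} bounds the total size of many Pareto frontiers, each of which may be large on its own. Every point there belongs to a pair of indices $(i,j)$. It is charged to $i$ or to $j$ according to its place in a heavy-path decomposition, and non-domination limits the charge that an index receives.

Our charging is analogous, with $i$ and $j$ being the updates that create and destroy an arc, and with dyadic levels of time in place of heavy paths. It shows that among all arcs created by $N$ updates, only $O(mN\log N)$ are ever exposed (Lemma~\ref{lem:charging}).

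\para{Lazy copies.}
This bound counts an arc once, however often it is hidden and exposed again. To benefit from it, we store a \emph{lazy copy} of each profile, which must be correct on the exposed arcs and may be wrong elsewhere. An arc that becomes hidden stays in the copy. An error is corrected only when it becomes exposed. A lazy copy then changes $O(m\log N)$ times per update on average.

We keep lazy copies in the nodes of a binary tree of logarithmic depth. The bound applies to each node directly, regardless of how much its children change. Hence the overheads of the levels add up, and do not multiply.

\para{Finding the errors.}
It remains to discover the exposed errors of a node from the lazy copies of its children. We write the product as a maximum matching between opening and closing brackets, and split the matching along dyadic ranges. For exposed arcs, each range contributes only $O(m)$ terms. This gives an explicit set of \emph{candidates} that is correct on exposed arcs and changes little when a child changes. An augmented search tree compares it with the lazy copy.

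\para{Related techniques.}
Profiles are an instance of Tiskin's unit-Monge formalism for comparison with a periodic string~\cite{Tis07}. Their product is a form of the sticky, or Demazure, product of affine permutations~\cite{GZT25,Pfl22}. Splitting a product along its middle index comes from Tiskin's multiplication algorithm~\cite{Tis15}. A hierarchy of such products, each recomputed from scratch, is used for dynamic string alignment in~\cite{CKM20}. Our augmented trees follow Overmars and van Leeuwen~\cite{OvL81}. We prove every property of profiles and products that we need.

\subsection{Open Problems}

Our update time is amortized, because one update can expose many errors at once. It would be interesting to obtain a polylogarithmic worst-case bound. We have not optimized the exponents in Theorem~\ref{thm:main}, and we do not address lower bounds in terms of $m$.

\section{Preliminaries}

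\para{Integers and intervals.}
We write $[i..j]=\{i,\dots,j\}$ and $[i..j)=[i..j-1]$. The indicator of a condition is $\ind{\cdot}$. Input intervals are closed.

Fix a power of two $U\ge2$. A set of intervals is \emph{normal} if its endpoints are pairwise distinct integers in $[1..U)$. We work with normal sets and remove this assumption in the proof of Theorem~\ref{thm:main}. A normal set has fewer than $U$ intervals, so we may assume $m\le U$.

We use two known results.

\begin{fact}[Greene~\cite{Gre76}]\label{fact:greene}
In a finite poset, let $\alpha_k$ be the maximum size of a union of $k$ antichains, with $\alpha_0=0$. The maximum size of a union of $\mu$ chains is $\sum_{k\ge0}\min(\alpha_{k+1}-\alpha_k,\mu)$.
\end{fact}

\begin{fact}[List labeling, see~\cite{BCDFZ02}]\label{fact:label}
An initially empty list of at most $n$ items, subject to insertions and deletions, can be kept labeled by increasing integers from a range of size $n^{O(1)}$. Each operation takes $O(\log n)$ amortized time and label changes, deterministically.
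\end{fact}

\para{Windows and arcs.}
A \emph{window} is a pair $(x,y)$ of integers with $x\le y$. The window $(a,b)$ \emph{contains} $(x,y)$ if $a\le x$ and $y\le b$. The \emph{arc} $\arc{a,b}$ is the set of windows $\{(a+tU,b+tU)\mid t\in\Z\}$, which we call its \emph{translates}. Its \emph{length} is $b-a$, which may exceed $U$, and its \emph{start} is $a\bmod U$.

An arc $p$ \emph{contains} an arc $w$ if some translate of $p$ contains some translate of $w$. The containment is \emph{strict} if $p\ne w$, and in that case $p$ is longer than $w$. Containment is a partial order on arcs. A \emph{chain} of arcs always refers to this order.

Let $P$ be a finite multiset of arcs. Let $\rho_P(x,y)$ be the number of translates of members of $P$ that contain the window $(x,y)$. The \emph{depth} $d_P(w)$ of an arc $w$ is the number of members of $P$ that contain $w$, and we write $d_P(x,y)$ for $d_P(\arc{x,y})$. The translates of one arc that contain a given window are consecutive. Extending the window by $U$ on either side loses exactly one of them, if there are any. Therefore
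\begin{equation}\label{eq:depth}
d_P(x,y)=\rho_P(x,y)-\rho_P(x,y+U)=\rho_P(x,y)-\rho_P(x-U,y).
\end{equation}
For a function $f$ of two integers, let
\[
\Delta f(x,y)=f(x,y)-f(x-1,y)-f(x,y+1)+f(x-1,y+1).
\]
Then $\Delta\rho_P(x,y)$ is the multiplicity of $\arc{x,y}$ in $P$.

\subsection{Products}

\begin{fact}\label{fact:uncross}
Let $g$ be defined on $\Z^3$, or on $\{(x,z,y)\in\Z^3\mid x\le z\le y\}$. Suppose that $g$ is a sum of terms of the forms $\ind{a\le x,\ z\le b}$ and $\ind{a\le z,\ y\le b}$, finitely many of which are nonzero at each point. Then $f(x,y)=\min_z g(x,z,y)$ satisfies $\Delta f\ge0$.
\end{fact}
\begin{proof}
Each term, and hence $g$, satisfies $g(u)+g(v)\ge g(u\wedge v)+g(u\vee v)$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. Take minimizers $u=(x,z,y)$ and $v=(x-1,z',y+1)$. The left side is $f(x,y)+f(x-1,y+1)$, and the right side is at least $f(x-1,y)+f(x,y+1)$.
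\end{proof}

\begin{lemma}\label{lem:productdef}
For finite multisets $A,B$ of arcs, there is a unique finite multiset $A*B$ with
\[
\rho_{A*B}(x,y)=\min_{x\le z\le y}\big(\rho_A(x,z)+\rho_B(z,y)\big)
\]
for every window. The number of members of $A*B$ with a given start is at most the number of such members in $A$ and $B$ together.
\end{lemma}
\begin{proof}
Let $f$ be the right side. It is invariant under translation by $U$ and vanishes on all sufficiently long windows. By Fact~\ref{fact:uncross}, $\Delta f\ge0$. Give $\arc{a,b}$ the multiplicity $\Delta f(a,b)$. The sum of $\Delta f(a,b)$ over $a\le x$ and $b\ge y$ telescopes to $f(x,y)$, as required.

A multiset $P$ has $\rho_P(x,x)-\rho_P(x-1,x)$ members with start $x\bmod U$. The second statement follows from $f(x,x)=\rho_A(x,x)+\rho_B(x,x)$ and $f(x-1,x)\ge\rho_A(x-1,x)+\rho_B(x-1,x)$.
\end{proof}

\subsection{Exposure and Equivalence}

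An arc $w$ is \emph{exposed in} $P$ if fewer than $m$ members of $P$ strictly contain it. The arc $w$ need not belong to $P$. Every arc that contains an exposed arc is exposed.

\begin{observation}\label{obs:top}
Let $X$ consist of the members of $P$ that contain an arc $w$, or of those that strictly contain it. The $\min(|X|,m)$ longest members of $X$, with ties broken arbitrarily, are exposed in $P$.
\end{observation}
Indeed, a member of $P$ that strictly contains some $p\in X$ belongs to $X$ and is longer than $p$.

We write $P\equiv R$ if $\min(d_P(w),m)=\min(d_R(w),m)$ for every arc $w$. The following lemma is proved in Appendix~\ref{app:technical}.

\begin{lemma}\label{lem:equiv}
Let $P$ and $L$ be finite sets of arcs, and let $R,A,A',B,B'$ be finite multisets of arcs.
\begin{enumerate}
\item[(a)] Suppose that $P\equiv R$ and that $w$ is exposed in $P$. Then $w$ is exposed in $R$, and $w\in R$ if and only if $w\in P$.
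\item[(b)] If every arc exposed in $L$ belongs to both or to neither of $L$ and $P$, then $L\equiv P$.
\item[(c)] If $A\equiv A'$ and $B\equiv B'$, then $A*B\equiv A'*B'$.
\end{enumerate}
\end{lemma}

\section{Walks and Profiles}\label{sec:profiles}

Let $S$ be a normal set. List its intervals $I_i=[l_i..r_i]$ so that $l_1>l_2>\dots>l_n$. A \emph{walk} in a window $(x,y)$ is a sequence of integers $x\le z_1\le\dots\le z_n\le y$. The walk \emph{hits} $I_i$ if $z_i\bmod U\in I_i$, and \emph{misses} $I_i$ otherwise. Let $\cost_S(x,y)$ be the minimum number of intervals missed by a walk in $(x,y)$.

\begin{lemma}\label{lem:profile}
There is a unique set $P(S)$ of arcs with $\rho_{P(S)}=\cost_S$, and its arcs have distinct starts. For a single interval, $P(\{[l..r]\})=\{\arc{r+1,l+U-1}\}$. If $S=S_1\cup S_2$ and every left endpoint in $S_1$ exceeds every left endpoint in $S_2$, then $P(S)=P(S_1)*P(S_2)$.
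\end{lemma}
\begin{proof}
Take $P(\emptyset)=\emptyset$. A single interval $[l..r]$ must be missed exactly when the window is contained in a translate of $(r+1,l+U-1)$. Splitting a walk between $S_1$ and $S_2$ gives
\[
\cost_S(x,y)=\min_{x\le z\le y}\big(\cost_{S_1}(x,z)+\cost_{S_2}(z,y)\big).
\]
By induction and Lemma~\ref{lem:productdef}, $P(S)$ exists as a multiset, and its starts form a sub-multiset of the values $(r_i+1)\bmod U$. These values are distinct.
\end{proof}

We call $P(S)$ the \emph{profile} of $S$. The \emph{winding number} of an arc $\arc{a,b}$ is the number of multiples of $U$ in $[a..b]$.

\begin{lemma}\label{lem:opt}
If $L\equiv P(S)$ and $\mu\le m$, then $\OPT_\mu(S)$ is the sum of the $\min(\mu,|L|)$ largest winding numbers of arcs of $L$.
\end{lemma}
\begin{proof}
Order $S$ by putting $I<J$ when $I$ lies entirely to the left of $J$. Then $\OPT_\mu(S)$ is the maximum size of a union of $\mu$ chains. Pairwise intersecting intervals have a common point, so $\alpha_k$ is the maximum number of intervals that $k$ points can pierce. We first show that
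\[
\cost_S(0,kU)=n-\alpha_k\qquad\text{for every }k\ge0.
\]

Consider a walk in $(0,kU)$. Each hit has $z_i\in[tU..(t+1)U)$ for some $t\in[0..k)$, because no interval contains $0$. Fix $t$. Let $I_i$ be the first interval hit in this range, and let $q=z_i-tU$. Every later interval $I_j$ hit in this range satisfies $l_j<l_i\le q\le z_j-tU\le r_j$, so it contains $q$. Hence the walk hits at most $\alpha_k$ intervals.

Conversely, let $q_1\ge\dots\ge q_k$ be points of $[1..U)$ that pierce $\alpha_k$ intervals. Let $j(i)$ be the number of these points that are at least $l_i$. Set $z_i=(j(i)-1)U+q_{j(i)}$, or $z_i=0$ if $j(i)=0$. Since $j(i)$ is non-decreasing, this is a walk in $(0,kU)$. If one of the points pierces $I_i$, then so does $q_{j(i)}$, and the walk hits $I_i$.

By~\eqref{eq:depth}, it follows that $d_{P(S)}(0,kU)=\alpha_{k+1}-\alpha_k$. Fact~\ref{fact:greene} and $L\equiv P(S)$ now give
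\[
\OPT_\mu(S)=\sum_{k\ge0}\min\big(d_L(0,kU),\mu\big).
\]
Since $d_L(0,kU)$ counts the arcs of $L$ with winding number greater than $k$, this is the stated sum.
\end{proof}

\subsection{Updating a Profile}

\begin{lemma}\label{lem:chains}
Let $S$ and $S'=S\cup\{I\}$ be normal sets with $I\notin S$. The symmetric difference $P(S)\triangle P(S')$ is a union of two chains.
\end{lemma}
\begin{proof}
Suppose that $I=[l..r]$ is the $i$th interval of $S'$, and let $\Gamma=[\gamma..\gamma']=[r+1..l+U-1]$. A walk for $S'$ misses $I$ exactly when $z_i\in\Gamma+sU$ for some $s\in\Z$. We introduce these penalties one at a time.

For $t\in\Z$, define the \emph{$t$-cost} of a walk for $S'$ to be the number of intervals of $S$ that it misses, plus one if $z_i\in\Gamma+sU$ for some $s\le t$. Let $h_t(x,y)$ be the minimum $t$-cost of a walk in $(x,y)$. On a fixed window, $h_t=\cost_S$ for all small enough $t$, and $h_t=\cost_{S'}$ for all large enough $t$. Also, $h_t(x,y)=h_0(x-tU,y-tU)$. With $\beta=h_0-h_{-1}$ we obtain
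\begin{equation}\label{eq:bands}
\cost_{S'}(x,y)-\cost_S(x,y)=\sum_{t\in\Z}\beta(x-tU,y-tU).
\end{equation}

Call a walk \emph{optimal} in its window if it has minimum $(-1)$-cost there. Let $\lo(x,y)$ and $\hi(x,y)$ be the smallest and largest values of $z_i$ over the optimal walks in $(x,y)$. We have $\beta(x,y)=1$ if all optimal walks have $z_i\in\Gamma$, and $\beta(x,y)=0$ otherwise. That is,
\[
\beta=\varphi\cdot(1-\psi),\qquad\text{where }\varphi=\ind{\lo\ge\gamma}\text{ and }\psi=\ind{\hi>\gamma'}.
\]

\begin{claim}\label{clm:monotone}
If $(x,y)$ and $(x',y')$ are windows with $x\le x'$ and $y\le y'$, then $\lo(x,y)\le\lo(x',y')$ and $\hi(x,y)\le\hi(x',y')$.
\end{claim}
\begin{proof}
Let $z$ and $z'$ be optimal walks in the two windows. Then $z\wedge z'$ is a walk in $(x,y)$, and $z\vee z'$ is a walk in $(x',y')$. The $(-1)$-cost is a sum of functions of single coordinates, so the two new walks have the same total cost as the old ones. Hence both are optimal. Choosing $z'$ with $z'_i=\lo(x',y')$ proves the first inequality. Choosing $z$ with $z_i=\hi(x,y)$ proves the second.
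\end{proof}

Thus $\varphi$ and $\psi$ are non-decreasing. Call a window $(x,y)$ \emph{$\varphi$-critical} if $\varphi(x-1,y)=0$ and $\varphi(x,y+1)=1$. Define $\psi$-critical windows likewise. If $(x,y)$ is critical for neither function, then both are constant on the four windows that appear in $\Delta\beta(x,y)$, so $\Delta\beta(x,y)=0$. Applying $\Delta$ to~\eqref{eq:bands} shows that every arc of $P(S)\triangle P(S')$ has a critical translate.

Two $\varphi$-critical windows $(x,y)$ and $(x',y')$ cannot satisfy both $x<x'$ and $y<y'$, since then $1=\varphi(x,y+1)\le\varphi(x'-1,y')=0$. So one of them contains the other, and the arcs of the $\varphi$-critical windows form a chain. The same holds for $\psi$.
\end{proof}

\section{Exposed Arcs}\label{sec:charging}

This section proves the counting bound on which the running time rests. The proof resembles the two-sided charging of non-dominated points in~\cite[Section~4]{BGK25}.

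Let $P_0,P_1,\dots,P_N$ be finite sets of arcs with $P_0=P_N=\emptyset$. We call the passage from $P_{i-1}$ to $P_i$ \emph{step $i$}. A \emph{life} is a pair $(p,[i..j])$, where $[i..j]$ is a maximal range of times $s$ with $p\in P_s$. The life is \emph{visible} if $p$ is exposed in $P_s$ for some $s\in[i..j]$.

\begin{lemma}\label{lem:charging}
If $P_{i-1}\triangle P_i$ is a union of two chains for every $i\in[1..N]$, then there are at most $4mN(1+\log_2N)$ visible lives.
\end{lemma}
\begin{proof}
Consider a visible life $(p,[i..j])$, and note that $1\le i\le j<N$. Its \emph{level} is the largest $h$ such that $[i..j]$ contains a multiple of $2^h$. This multiple $\tau$ is unique, because one of any two consecutive multiples of $2^h$ is divisible by $2^{h+1}$. Hence $\tau$ is determined by $(i,h)$, and it is also determined by $(j,h)$.

Choose a time $s\in[i..j]$ at which $p$ is exposed. If $s\le\tau$, the life has \emph{type 1} and we charge it to step $i$. Otherwise it has \emph{type 2} and we charge it to step $j+1$. In both cases, $p$ lies on one of the two chains of the charged step.

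Fix a step $i$, one of its chains, and a level $h$. Consider the lives of type 1 and level $h$ that are charged to this step and whose arcs lie on this chain. Their arcs are distinct, and they share the same $\tau$. All of these arcs are therefore present throughout $[i..\tau]$. The shortest one is exposed at some time in $[i..\tau]$, and all the others strictly contain it. So there are at most $m$ such lives.

Now fix a step $j+1$, a chain and a level, and consider the corresponding lives of type 2. They again share the same $\tau$, and all their arcs are present throughout $[\tau..j]$. The shortest one is exposed at some time in this range, so there are at most $m$ of them.

There are $N$ steps, two chains per step, two types, and at most $1+\log_2N$ levels.
\end{proof}

\section{Lazy Copies}\label{sec:lazy}

Our data structure is organized around the complete binary tree whose leaves are $0,\dots,U-1$. A node is allocated when it is first used. For a node $v$, let $S_v$ be the set of intervals whose left endpoints are leaves below $v$, and let $P_v=P(S_v)$. If $v$ is internal, denote its right child by $v^+$ and its left child by $v^-$. By Lemma~\ref{lem:profile}, $P_v=P_{v^+}*P_{v^-}$.

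The algorithm does not compute the profiles of internal nodes. Each node instead stores a set $L_v$ of arcs, called its \emph{lazy copy}, with the invariant
\begin{equation}\label{eq:invariant}
L_v\equiv P_v,\quad\text{and the arcs of $L_v$ have distinct starts.}
\end{equation}
A leaf stores $L_v=P_v$, which has at most one arc. An internal node uses the following two structures. The first is the subject of Section~\ref{sec:product}.

\begin{lemma}\label{lem:product}
Let $A$ and $B$ be initially empty sets of arcs of length $U^{O(1)}$, subject to insertions and deletions, such that the starts within each set are distinct. One can explicitly maintain a set $C$ of $O(mU)$ arcs such that
\[
w\in C\iff w\in A*B\qquad\text{for every arc $w$ with }d_{A*B}(w)\le m+1.
\]
An update takes $O(m^2\log^2U)$ time and inserts or deletes $O(m\log U)$ arcs of $C$.
\end{lemma}

Given two sets $L$ and $C$, call an arc \emph{dirty} if it belongs to exactly one of them. The second structure is an augmented search tree, described in Appendix~\ref{app:dirty}.

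\begin{lemma}\label{lem:dirty}
Two sets $L$ and $C$ of $U^{O(1)}$ arcs can be maintained under insertions and deletions, with the following query, in $O(m\log U)$ time per operation. Among the dirty arcs that are exposed in $L$, return one that is maximal under containment, or report that there are none.
\end{lemma}

An internal node $v$ applies Lemma~\ref{lem:product} to $A=L_{v^+}$ and $B=L_{v^-}$. We denote the resulting set of \emph{candidates} by $C_v$. The node applies Lemma~\ref{lem:dirty} to $L_v$ and $C_v$.

\para{The algorithm.}
When an interval is inserted or deleted, update its leaf and process the ancestors of the leaf from the bottom up. At an ancestor $v$, first pass on all the changes just made to the lazy copy of its child. This brings $C_v$ up to date. Then \emph{repair} $L_v$: as long as the query of Lemma~\ref{lem:dirty} returns an arc $w$, do the following.
\begin{enumerate}
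\item If $w\in L_v$, delete $w$ from $L_v$.
\item Otherwise, delete from $L_v$ the arc with the same start as $w$, if there is one, and insert $w$.
\end{enumerate}

\para{Correctness.}
In the next lemma, $P_v$ is the profile after the update.

\begin{lemma}\label{lem:repair}
Suppose that both children of $v$ satisfy~\eqref{eq:invariant}. Every arc that the repair inserts into $L_v$ belongs to $P_v$ and is exposed in $P_v$. No arc that it deletes belongs to $P_v$. The repair terminates, and afterwards $v$ satisfies~\eqref{eq:invariant}.
\end{lemma}
\begin{proof}
We begin with two claims.

\begin{claim}\label{clm:candidates}
If $w$ is exposed in $P_v$, then $w\in C_v$ if and only if $w\in P_v$.
\end{claim}
\begin{proof}
Let $R=L_{v^+}*L_{v^-}$. By Lemma~\ref{lem:equiv}(c), $R\equiv P_v$. By Lemma~\ref{lem:equiv}(a), fewer than $m$ members of $R$ strictly contain $w$, and $w\in R$ if and only if $w\in P_v$. By Lemma~\ref{lem:productdef}, $w$ has multiplicity at most two in $R$. Hence $d_R(w)\le m+1$, and Lemma~\ref{lem:product} applies.
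\end{proof}

\begin{claim}\label{clm:exposed}
At any moment of the repair, if $w$ is exposed in $L_v$ and no dirty arc strictly contains $w$, then $w$ is exposed in $P_v$.
\end{claim}
\begin{proof}
Otherwise, by Observation~\ref{obs:top}, $w$ is strictly contained in $m$ members of $P_v$ that are exposed in $P_v$. These belong to $C_v$ by Claim~\ref{clm:candidates}. They are not dirty, so they belong to $L_v$. Then $w$ is not exposed in $L_v$, a contradiction.
\end{proof}

Let $w$ be an arc returned by the query. Every arc that strictly contains $w$ is exposed in $L_v$, so by maximality none of them is dirty. By the two claims, $w$ is exposed in $P_v$, and $w\in C_v$ if and only if $w\in P_v$. In the first case of the repair, $w\notin C_v$, and so $w\notin P_v$. In the second case, $w\in P_v$. Another arc with the same start is then not in $P_v$, by Lemma~\ref{lem:profile}.

This proves the statements about insertions and deletions. Each change decreases $|L_v\triangle P_v|$, so the repair terminates. The starts in $L_v$ remain distinct throughout.

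At the end, let $w$ be any arc exposed in $L_v$. Neither $w$ nor any arc containing it is dirty. The two claims give $w\in L_v\iff w\in C_v\iff w\in P_v$. By Lemma~\ref{lem:equiv}(b), $L_v\equiv P_v$.
\end{proof}

Nodes outside the updated path keep both their profiles and their lazy copies. Hence~\eqref{eq:invariant} holds everywhere after each update. Every stored arc once belonged to a profile, so its length is at most $U^2$, as Lemma~\ref{lem:product} requires.

\para{Time complexity.}

\begin{lemma}\label{lem:normal}
For normal sets, Problem 1 can be solved with $O(1)$ query time and total time $O(m^3N\log N\log^3U)$ for any $N\ge2$ updates.
\end{lemma}
\begin{proof}
Let $N_v$ be the number of updates that change $S_v$, so $\sum_vN_v=O(N\log U)$. Consider the successive values of $P_v$. For the analysis, extend this sequence by deleting the remaining intervals of $S_v$ one at a time. The extended sequence has at most $2N_v$ steps. By Lemmas~\ref{lem:chains} and~\ref{lem:charging}, it has $O(mN_v\log N)$ visible lives.

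By Lemma~\ref{lem:repair}, an arc is inserted into $L_v$ only during one of its visible lives, and it then stays until that life has ended. So each visible life accounts for at most one insertion. There are no more deletions than insertions. Altogether, the lazy copies change $O(mN\log N\log U)$ times.

A change of $L_v$ costs $O(m\log U)$ time at $v$. At the parent of $v$, it causes one update of Lemma~\ref{lem:product} and $O(m\log U)$ updates of Lemma~\ref{lem:dirty}, which take $O(m^2\log^2U)$ time in total. Each repair also makes one last, unsuccessful query. These costs sum to the stated bound.

Finally, keep the lazy copy of the root in a search tree ordered by winding number. After each update, read the $m$ largest winding numbers and store their prefix sums, in $O(m\log U)$ time. By Lemma~\ref{lem:opt}, these are the answers to all queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
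Keep all endpoints in a balanced search tree. Among equal endpoints, put left endpoints before right endpoints, and break the remaining ties by insertion time. Replacing the endpoints by increasing integer labels preserves disjointness and yields a normal set.

We work in phases. A phase that begins with $n_0$ intervals lasts for $\max(1,\lfloor n_0/2\rfloor)$ updates. It starts by inserting the current intervals into new structures. During the phase, we maintain labels using Fact~\ref{fact:label}, with $U=(n_0+2)^{O(1)}$, and apply Lemma~\ref{lem:normal} to the labeled intervals. When an operation changes labels, we first delete all the affected intervals and then insert them with their new labels.

A phase with $n_0\ge2$ thus makes $N=O(n_0\log n_0)$ updates to the normal set, which take $O(m^3n_0\log^5n_0)$ time. The number of intervals stays $\Theta(n_0)$, and the cost can be charged to the $\Theta(n_0)$ updates of the preceding phase. A phase with $n_0<2$ takes $O(m^3)$ time.
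\end{proof}

\section{The Product Algorithm}\label{sec:product}

We now prove Lemma~\ref{lem:product}. Section~\ref{sec:finite} develops the tools for finite families of brackets. Section~\ref{sec:periodic} expresses $A*B$ through a periodic family and applies these tools to one period. Throughout, let $M=m+1$ and $K=3M$.

\subsection{Warm-up -- the Finite Case}\label{sec:finite}

A \emph{bracket} is either \emph{opening} or \emph{closing}, and it has a real \emph{position} and a real \emph{key}. Given real numbers $x$ and $y$, in either order, a closing bracket is \emph{active} if its key is at most $x$. An opening bracket is \emph{active} if its key is at least $y$.

For a finite family $F$, let $\op_F$ and $\cl_F$ be the numbers of active opening and closing brackets. Define
\begin{align*}
g_F(x,z,y)={}&\#\{\text{active opening brackets at positions}\le z\}\\
&+\#\{\text{active closing brackets at positions}>z\},
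\end{align*}
and let
\[
\rk_F(x,y)=\min_z g_F(x,z,y),\qquad \uo_F=\op_F-\rk_F,\qquad \uc_F=\cl_F-\rk_F.
\]
All of these are nonnegative functions of $(x,y)$. One may think of the \emph{rank} $\rk_F$ as the size of a maximum matching of active opening brackets to later active closing brackets. Then $\uo_F$ and $\uc_F$ count the unmatched ones. The proofs use only the formulas above.

A \emph{quadrant} with corner $(a,b)$ is the function $\ind{a\le x,\ y\le b}$. We say that $F$ \emph{precedes} $G$ if every position in $F$ is smaller than every position in $G$.

\begin{lemma}\label{lem:rank}
Let $F$ and $G$ be finite families of brackets.
\begin{enumerate}
\item[(a)] The function $\rk_F$ is a sum of $\max\rk_F$ quadrants. The corner of each consists of a closing key and an opening key of $F$.
\item[(b)] The function $\uo_F$ is non-increasing in $x$ and in $y$, and $\uc_F$ is non-decreasing in both.
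\item[(c)] If $F$ precedes $G$, then
\[
\rk_{F\cup G}=\min(\rk_F+\cl_G,\ \op_F+\rk_G)=\rk_F+\rk_G+\min(\uo_F,\uc_G).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only the relative orders of keys and of positions matter, so assume that they are integers. By Fact~\ref{fact:uncross}, $\Delta\rk_F\ge0$. Moreover, $\Delta\rk_F(a,b)=0$ unless $a$ is a closing key and $b$ is an opening key. The rank vanishes when $x$ is small or $y$ is large, so $\rk_F(x,y)=\sum_{a\le x,\,b\ge y}\Delta\rk_F(a,b)$. Taking $x$ large and $y$ small counts all the quadrants.

(b) The value $\uo_F$ is the maximum over $z$ of the number of active opening brackets minus the number of active closing brackets, both counted at positions greater than $z$. Increasing $x$ activates closing brackets, and increasing $y$ deactivates opening ones. The argument for $\uc_F$ is symmetric.

(c) Choose $z_0$ between the positions of $F$ and those of $G$. We have $g_{F\cup G}=g_F+\cl_G$ for $z\le z_0$, and $g_{F\cup G}=\op_F+g_G$ for $z\ge z_0$. The function $g_F$ attains its minimum in the first range, and $g_G$ in the second.
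\end{proof}

\para{Summaries.}
From now on, brackets of the same type have distinct keys. Let $F^{\op}$ be obtained from $F$ by keeping all closing brackets, but only the $K$ opening brackets with the largest keys. Let $F^{\cl}$ keep all opening brackets, but only the $K$ closing brackets with the smallest keys. If there are fewer than $K$ such brackets, all are kept.

The \emph{summary} of $F$ consists of these two lists of at most $K$ keys, together with the quadrants of $\rk_{F^{\op}}$ and of $\rk_{F^{\cl}}$. By Lemma~\ref{lem:rank}(a), it has size $O(K)$. When $F$ precedes $G$, define
\[
E_{F,G}=\min(\uo_F,\uc_G)\qquad\text{and}\qquad \hat E_{F,G}=\min(\uo_{F^{\op}},\uc_{G^{\cl}}).
\]

\begin{lemma}\label{lem:summary}
Suppose that $F$ precedes $G$. Then $\hat E_{F,G}$ is a signed sum of at most $4K$ quadrants. Given the summaries of $F$ and $G$, these quadrants and the summary of $H=F\cup G$ can be computed in $O(K^2)$ time.
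\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rank}(c),
\[
\hat E_{F,G}=\rk_{F^{\op}\cup G^{\cl}}-\rk_{F^{\op}}-\rk_{G^{\cl}}.
\]
The last two ranks are at most $K$. The first is at most $2K$, as is seen by taking $z$ between $F$ and $G$. Lemma~\ref{lem:rank}(a) gives the bound of $4K$.

The keys that occur in the two summaries divide the $(x,y)$-plane into an $O(K)\times O(K)$ grid. The functions $\rk_{F^{\op}}$, $\rk_{F^{\cl}}$, $\min(\op_F,K)$, $\min(\cl_F,K)$ and their counterparts for $G$ are constant on its cells. We tabulate them by prefix sums in $O(K^2)$ time. This gives a table of $\hat E_{F,G}$, and the mixed differences of the table are its quadrants.

The key lists of $H$ are obtained by merging. Let $y_H$ be the $K$th largest opening key of $H$, or $-\infty$ if there is none. Then $\rk_{H^{\op}}(x,y)=\rk_H(x,\max(y,y_H))$. For $y\ge y_H$, at most $K$ opening brackets of $H$ are active. So $F^{\op}$ and $G^{\op}$ have the same active brackets as $F$ and $G$, and $\op_F+\rk_G\le K$. For these $y$, Lemma~\ref{lem:rank}(c) becomes
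\[
\rk_H=\min\big(\rk_{F^{\op}}+\min(\cl_G,K),\ \min(\op_F,K)+\rk_{G^{\op}}\big).
\]
All the functions on the right have been tabulated. We thus obtain a table of $\rk_{H^{\op}}$, and from it the quadrants. The computation of $\rk_{H^{\cl}}$ is symmetric.
\end{proof}

\subsection{The Periodic Case}\label{sec:periodic}

\para{The brackets of a product.}
Let $R=A*B$. A translate $(a,b)$ of an arc of $A$ has \emph{pivot} $b+1$, and a translate $(a,b)$ of an arc of $B$ has pivot $a$. Each translate with pivot $\pi$ contributes two brackets:
\begin{itemize}
\item an opening bracket with position $\pi-\frac12$ and key $b+\epsilon$;
\item a closing bracket with position $\pi$ and key $a-\epsilon$.
\end{itemize}
Here $\epsilon\in(0,1)$ serves only to make the keys distinct. For an arc with start $s$, take $\epsilon=\frac{s+1}{2U+1}$ in $A$ and $\epsilon=\frac{U+s+1}{2U+1}$ in $B$. At integer $x$ and $y$, the opening bracket is active exactly when $y\le b$, and the closing bracket exactly when $a\le x$.

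Let $\mathcal F$ be the family of all these brackets. It is infinite, but $g_{\mathcal F}(x,z,y)$ is always finite.

\begin{lemma}\label{lem:brackets}
Let $(x,y)$ be a window. For $z\in[x..y]$, the opening brackets counted by $g_{\mathcal F}(x,z,y)$ are those of the translates from $B$ that contain $(z,y)$. The closing brackets counted are those of the translates from $A$ that contain $(x,z)$. Moreover, $\rho_R(x,y)=\min_{z\in\mathbb R}g_{\mathcal F}(x,z,y)$.
\end{lemma}
\begin{proof}
Let $z\in[x..y]$. An opening bracket is counted when $\pi\le z$ and $y\le b$. For $A$ this is impossible, since it gives $b+1\le z\le y\le b$. For $B$ it says that $(a,b)$ contains $(z,y)$. A closing bracket is counted when $\pi>z$ and $a\le x$. For $B$ this is impossible, and for $A$ it says that $(a,b)$ contains $(x,z)$. Hence the minimum over $z\in[x..y]$ is $\rho_R(x,y)$.

It remains to show that no other $z$ gives a smaller value. Rounding $z$ down does not increase $g_{\mathcal F}$. For an integer $z$, the difference $g_{\mathcal F}(x,z,y)-g_{\mathcal F}(x,z-1,y)$ is the number of active opening brackets minus the number of active closing brackets, over the translates with pivot $z$. These translates satisfy $a\le z\le b+1$. If $z>y$, all their opening brackets are active, so the difference is nonnegative. If $z\le x$, all their closing brackets are active, so it is nonpositive.
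\end{proof}

\para{Blocks and junctions.}
Let $F_t$ consist of the brackets with pivots in $[tU..(t+1)U)$. Then $F_t$ is obtained from $F_0$ by adding $tU$ to all positions and keys. It contains the brackets of exactly one translate of each arc of $A$ and of $B$.

Build a complete binary tree on the $2U$ possible positions in $F_0$. The brackets below a node form a \emph{block}. A \emph{junction} is a pair $(F,G)$ of sibling blocks, with $F$ on the left, or the additional pair $(F_0,F_1)$. Let $\mathcal J$ be the collection of junctions.

\begin{lemma}\label{lem:sum}
For every window $(x,y)$,
\[
\rho_R(x,y)=\sum_{t\in\Z}\ \sum_{(F,G)\in\mathcal J}E_{F,G}(x-tU,y-tU).
\]
\end{lemma}
\begin{proof}
Write $\op_s,\cl_s,\rk_s,\uo_s,\uc_s$ for the values at $(x,y)$ of the functions of $F_s$. They equal the values at $(x-sU,y-sU)$ of the functions of $F_0$. We have $\op_s=0$ for all small enough $s$, and $\cl_s=0$ for all large enough $s$, so the sums below are finite. Minimizing separately over the values of $z$ between $F_{t-1}$ and $F_{t+1}$, we get from Lemma~\ref{lem:brackets} that
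\begin{align*}
\rho_R(x,y)&=\min_t\Big(\sum_{s<t}\op_s+\rk_t+\sum_{s>t}\cl_s\Big)\\
&=\sum_s\rk_s+\min_t\Big(\sum_{s<t}\uo_s+\sum_{s\ge t}\uc_{s+1}\Big).
\end{align*}
By Lemma~\ref{lem:rank}(b), $\uo_s-\uc_{s+1}$ is non-decreasing in $s$. It is nonpositive for small $s$ and nonnegative for large $s$. So a single $t$ selects the smaller of $\uo_s$ and $\uc_{s+1}$ for every $s$, and the last minimum equals $\sum_s\min(\uo_s,\uc_{s+1})$. This is the contribution of the junction $(F_0,F_1)$.

A leaf block has brackets of only one type, so its rank is zero. By Lemma~\ref{lem:rank}(c), $\rk_{F_0}$ is therefore the sum of $E_{F,G}$ over all pairs of sibling blocks. This accounts for $\sum_s\rk_s$.
\end{proof}

The next lemma shows that the summaries lose nothing on windows of small depth, although $\rho_R$ itself may be large there.

\begin{lemma}\label{lem:truncate}
If $(x,y)$ is a window with $d_R(x,y)\le M$, then $\hat E_{F,G}(x,y)=E_{F,G}(x,y)$ for every junction $(F,G)$.
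\end{lemma}
\begin{proof}
Choose $z\in[x..y]$ with $\rho_R(x,y)=\rho_A(x,z)+\rho_B(z,y)$. By~\eqref{eq:depth},
\[
\rho_R(x,y+U)\le\rho_A(x,z)+\rho_B(z,y+U)=\rho_R(x,y)-d_B(z,y).
\]
Hence $d_B(z,y)\le d_R(x,y)\le M$. In the same way, the window $(x-U,y)$ gives $d_A(x,z)\le M$.

Each of $F$ and $G$ involves at most one translate of each arc. By Lemma~\ref{lem:brackets}, each has at most $M$ active opening brackets at positions at most $z$, and at most $M$ active closing brackets at positions greater than $z$. In particular, $F$, $G$ and all their subfamilies have rank at most $2M$ at $(x,y)$. Since $F$ precedes $G$, one of two cases holds.

\medskip\noindent\emph{Case 1: all positions in $F$ are at most $z$.}
Then $\op_F\le M$. So $F^{\op}$ keeps all active brackets of $F$, and $\uo_{F^{\op}}=\uo_F\le M$. If $G^{\cl}$ keeps all active brackets of $G$, we are done. Otherwise, all $K$ closing brackets of $G^{\cl}$ are active. Then both $\uc_{G^{\cl}}$ and $\uc_G$ are at least $K-2M=M$, so both $\hat E_{F,G}$ and $E_{F,G}$ equal $\uo_F$.

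\medskip\noindent\emph{Case 2: all positions in $G$ are greater than $z$.}
Then $\cl_G\le M$, so $\uc_{G^{\cl}}=\uc_G\le M$. Either $F^{\op}$ keeps all active brackets of $F$, or both $\uo_{F^{\op}}$ and $\uo_F$ are at least $K-2M=M$. The two minima agree in either event.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
We store the summary of every nonempty block, and the signed quadrants of $\hat E_{F,G}$ for every junction. A junction with an empty side has $\hat E_{F,G}=0$ and needs no storage. Each nonempty leaf block also keeps its keys in a search tree. The summary of $F_1$ is a translate of the summary of $F_0$.

On integer arguments, a quadrant with corner $(a-\epsilon,b+\epsilon')$ equals $\ind{a\le x,\ y\le b}$. Applying $\Delta$ to it gives $1$ at $(a,b)$ and $0$ elsewhere. If $a\le b$, we assign the quadrant to the arc $\arc{a,b}$. Let $q(w)$ be the sum of the signs of the junction quadrants assigned to $w$. Thus
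\[
q(\arc{x,y})=\sum_{t\in\Z}\ \sum_{(F,G)\in\mathcal J}\Delta\hat E_{F,G}(x-tU,y-tU).
\]
We keep the nonzero values of $q$ in a search tree and set $C=\{w\mid q(w)>0\}$. There are $2U$ junctions, so $|C|=O(mU)$.

\para{Correctness.}
Suppose that $d_R(x,y)\le M$. The four windows that appear in $\Delta\rho_R(x,y)$ contain $(x,y)$. So they and all their translates have depth at most $M$. By Lemmas~\ref{lem:sum} and~\ref{lem:truncate}, $q(\arc{x,y})=\Delta\rho_R(x,y)$, which is the multiplicity of $\arc{x,y}$ in $R$.

\para{Time complexity.}
An update of $A$ or $B$ inserts or deletes two brackets of $F_0$. This affects two leaf blocks, whose summaries are read off in $O(K+\log U)$ time. It also affects $O(\log U)$ other blocks and junctions, which we recompute from the bottom up by Lemma~\ref{lem:summary}. Each recomputation takes $O(K^2)$ time and changes $O(K)$ values of $q$, at a cost of $O(\log U)$ each. The total time is $O(m^2\log U+m\log^2U)$, and $C$ changes in $O(m\log U)$ arcs.
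\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:dirty}}\label{app:dirty}

Represent every arc by its translate $(a,b)$ with $a\in[0..U)$. Sort the arcs of $L\cup C$ by increasing $a$, breaking ties by decreasing $b$. To test whether the arc of $(a',b')$ contains the arc of $(a,b)$, it suffices to test its last translate that begins at or before $a$. This is $(a',b')$ if $a'\le a$, and $(a'-U,b'-U)$ otherwise. Hence the first arc strictly contains the second exactly when
\begin{equation}\label{eq:contain}
\text{it comes earlier and }b'\ge b,\qquad\text{or it comes later and }b'\ge b+U.
\end{equation}
Call $(a',b')$ \emph{higher} than $(a,b)$ if $b'>b$, or if $b'=b$ and $a'<a$. By~\eqref{eq:contain}, an arc is higher than every arc that it strictly contains. It therefore suffices to return the highest dirty arc that is exposed in $L$.

Store the sorted arcs in the leaves of a balanced search tree. Each node $u$ stores the following.
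\begin{enumerate}
\item The $m$ largest values of $b$ among the arcs of $L$ below $u$, with multiplicity and in sorted order.
\item For each $c\in[0..m)$, the highest dirty arc below $u$ that is strictly contained in at most $c$ of the arcs of $L$ below $u$. We denote it by $\best_u(c)$, when it exists.
\end{enumerate}
The query returns $\best_u(m-1)$ for the root $u$.

We show how to compute these values from those of the children in $O(m)$ time. The first list is obtained by merging. For an arc $w$ below one child, let $e(w)$ be the number of arcs of $L$ below the other child that strictly contain $w$, capped at $m$. By~\eqref{eq:contain}, within one child $e(w)$ is a non-increasing function of the value $b$ of $w$. It is determined by the first list of the other child.

Then $\best_u(c)$ is the highest of the arcs $w=\best_{u'}(c')$, over the children $u'$ and the indices $c'$ with $c'+e(w)\le c$. Indeed, each such arc qualifies. Conversely, suppose that a qualifying arc $w_0$ lies below $u'$ and is strictly contained in exactly $c'$ arcs of $L$ below $u'$. Then $w=\best_{u'}(c')$ is at least as high as $w_0$, and so $c'+e(w)\le c'+e(w_0)\le c$.

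The value $b$ of $\best_{u'}(c')$ is non-decreasing in $c'$. All the needed values of $e$ can thus be found by merging, and all the arcs $\best_u(c)$ by a prefix maximum, in $O(m)$ time. An update recomputes $O(\log U)$ nodes, including those involved in rebalancing.\qed

\section{Proofs of Technical Lemmas}\label{app:technical}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
(a) Every arc $p$ that strictly contains $w$ has $d_P(p)<m$, and therefore $d_R(p)=d_P(p)$. The multiplicity of an arc is its depth minus the multiplicities of the arcs that strictly contain it. By induction on decreasing length, every such $p$ has the same multiplicity in $P$ and in $R$. So the two multisets have the same number $c<m$ of members that strictly contain $w$. In either multiset, $w$ is a member exactly when its depth, capped at $m$, exceeds $c$.

(b) Fix an arc $w$. If $d_L(w)\ge m$, Observation~\ref{obs:top} gives $m$ members of $L$ that contain $w$ and are exposed in $L$. They belong to $P$, so $d_P(w)\ge m$. If $d_L(w)<m$, then every arc that contains $w$ is exposed in $L$, so $d_P(w)=d_L(w)$.

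(c) For a multiset $X$, let $T_X(x,y)=\min_{k\ge0}\big(\rho_X(x,y+kU)+mk\big)$. By~\eqref{eq:depth}, $\rho_X(x,y+kU)=\sum_{j\ge k}d_X(x,y+jU)$, and the terms of this sum are non-increasing in $j$. Hence
\[
T_X(x,y)=\sum_{j\ge0}\min\big(d_X(x,y+jU),m\big),
\]
and $\min(d_X(x,y),m)=T_X(x,y)-T_X(x,y+U)$. Two multisets are therefore equivalent exactly when they have the same function $T$. So it suffices to prove
\[
T_{A*B}(x,y)=\min_{k\ge0}\ \min_{x\le z\le y+kU}\big(T_A(x,z)+T_B(z,y+kU)+mk\big).
\]
The right side is at most the left side, because $T_A\le\rho_A$ and $T_B\le\rho_B$. For the other direction, fix $k$ and $z$. Let $i$ and $j$ attain the minima that define $T_A(x,z)$ and $T_B(z,y+kU)$, and let $k'=i+j+k$. After translating the arguments of $\rho_B$ by $iU$, the expression in parentheses equals
\[
\rho_A(x,z+iU)+\rho_B(z+iU,y+k'U)+mk'\ \ge\ \rho_{A*B}(x,y+k'U)+mk'\ \ge\ T_{A*B}(x,y).\qedhere
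\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paging}]
We use the well-known reduction from offline paging to interval scheduling. Let $i<j$ be consecutive requests to the same page. If $j=i+1$, request $j$ need not fault. Let $e$ be the number of such pairs. Otherwise, put the interval $[i+1..j-1]$ into $S$. Request $j$ avoids a fault exactly when its page is kept in the cache throughout this interval.

The intervals that contain a position $t$ belong to distinct pages, none of which is the page requested at $t$. So a family of intervals can be kept exactly when no position lies in more than $k-1$ of them. Equivalently, the family can be scheduled on $k-1$ machines. The minimum number of faults is therefore $n-e-\OPT_{k-1}(S)$.

Store the requests in a balanced tree, so that two positions can be compared in $O(\log n)$ time. Keep one more search tree for the requests to each page. Represent endpoints by pointers to requests. An edit then affects $O(1)$ intervals: those between an edited request and the neighboring requests to its page, and those with an endpoint at or next to the edited position. We delete them before the edit, insert their replacements after it, and adjust $e$. The algorithm of Theorem~\ref{thm:main} needs only $O(\log n)$ endpoint comparisons per update, so its time bound is unaffected.
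\end{proof}

\end{document}
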